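# A short proof of Barker's uniqueness theorem for Leray–Hopf solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker proved that Leray–Hopf solutions of the three-dimensional Navier–Stokes equations are unique for a short time when the datum lies in $VMO^{-1}$ and in a suitable Besov space. The main step is a power rate at which every such solution approaches the heat flow in $L^2$ as $t\to0$. The known proofs obtain this rate by splitting the datum and solving a family of auxiliary Navier–Stokes problems. We obtain it by expanding the square in the energy inequality and applying Hölder's inequality, using that the Duhamel term is $O(\sqrt t)$ in $L^1$. This gives a short proof of the theorem in its full range.

## 1. Introduction

Consider the Navier–Stokes equations on $\mathbb R^3$:
$$\partial_tu+u\cdot\nabla u-\Delta u+\nabla\pi=0,\qquad \operatorname{div}u=0,\qquad u(0)=u_0 .$$
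Let $J$ be the space of divergence-free fields in $L^2$, and let $VMO^{-1}$ be the closure of the test functions in $BMO^{-1}$. We give a new proof of the following result.

**Theorem 1** (Barker [2, Theorem 1.3]). *Let $2<\alpha\le3$ and $\alpha<p<\frac{\alpha}{3-\alpha}$, where the upper bound is $\infty$ if $\alpha=3$. Let*
$$u_0\in J\cap VMO^{-1}\cap\dot B^{-3/\alpha+3/p}_{p,p}.$$
*Then there is $T=T(u_0)>0$ such that all Leray–Hopf solutions with datum $u_0$ coincide on $\mathbb R^3\times(0,T)$.*

### Previous work

Weak–strong uniqueness goes back to Leray, Prodi and Serrin; see [12]. Gallagher and Planchon [6] treated data in $J\cap\dot B^{-1+3/p}_{p,q}$ with $p,q<\infty$ and $3/p+2/q\ge1$. Koch and Tataru [9] constructed a local solution $v$ with $\sqrt t\,\|v(t)\|_\infty\to0$ for every divergence-free datum in $VMO^{-1}$. Chemin [4] and Dong and Zhang [5] proved results of the type of Theorem 1 under the additional assumption $u_0\in H^s$, $s>0$.

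Lemarié-Rieusset [10, §§4–5] streamlined Barker's proof and stated the theorem for $\dot B^{-\sigma}_{p,\infty}$ with $3<p<\infty$ and $\sigma<1-2/p$. His is the simplest earlier proof I know. In [11] he extended the theorem to weighted and Morrey spaces, for solutions that also satisfy the local energy inequality. See [7] for a recent discussion of the problem.

The difficulty is that $\|v(t)\|_\infty^2=o(1/t)$ need not be integrable at $0$, so Gronwall's lemma does not apply directly. Barker overcomes this by proving that *every* Leray–Hopf solution with the given datum satisfies
$$\|u(t)-e^{t\Delta}u_0\|_2^2=O(t^\beta)\quad\text{for some }\beta>0. \tag{1}$$
Both [2] and [10] prove (1) by a version of Calderón's splitting method [3]:

1. Split $u_0$ into a part that is small in $L^2$ and a large subcritical part. This uses truncated Littlewood–Paley blocks in [2], and complex and real interpolation in [10].
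2. Solve the Navier–Stokes equations for the subcritical part, tracking the lifespan and the energy of the solution.
3. Compare $u$ with that solution by a relative energy inequality and Gronwall's lemma.
4. Choose the splitting parameter as a suitable power of $t$.

### What is new

Lemma 3 below replaces all four steps by one direct computation. It uses no splitting, auxiliary nonlinear problem, interpolation spaces, trilinear estimate or Gronwall argument. It gives the explicit exponent
$$\beta=\tfrac12\Big(1+\frac1p-\frac3\alpha\Big),$$
and Barker's upper bound on $p$ is exactly the condition $\beta>0$.

The deduction of uniqueness from (1) follows Barker's scheme, which is related to that of [5]. I claim no novelty for that part, but prove it in full in Sections 4 and 5. The bilinear estimate of Koch and Tataru, which [2] and [10] quote, is proved in the appendix. Otherwise we use only standard facts about function spaces and the linear heat equation.

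## 2. Setting

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^3)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and $\mathbb P$ for the Leray projector. The letter $C$ denotes absolute constants. Put $V=J\cap H^1$; divergence-free test fields are dense in $J$ and in $V$. Set
$$U(t)=e^{t\Delta}u_0,\qquad Q_t(f,g)=\langle f(t),g(t)\rangle+2\int_0^t\langle\nabla f,\nabla g\rangle\,ds .$$

A *Leray–Hopf solution* on $[0,T]$ is a field $u\in C_w([0,T];J)\cap L^2(0,T;V)$ that satisfies the equations against divergence-free test fields, tends to $u_0$ in $L^2$ as $t\to0$, and obeys the energy inequality
$$Q_t(u,u)\le\|u_0\|_2^2\qquad(0\le t\le T). \tag{2}$$
A global solution in the sense of [2] restricts to such a solution on every $[0,T]$. We assume neither a local energy inequality nor an energy inequality starting from positive times.

**Duhamel's formula.** Since $H^1\subset L^4$, we have $u\otimes u\in L^1(0,T;L^2)$. The weak formulation is therefore equivalent to
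$$\partial_tu=\Delta u-\mathbb P\operatorname{div}(u\otimes u)\quad\text{in }L^1(0,T;H^{-1}). \tag{3}$$
Hence $u(t)=U(t)-N(u,u)(t)$ for every $t\in[0,T]$, where
$$N(f,g)(t)=\int_0^te^{(t-s)\Delta}\,\mathbb P\operatorname{div}(f\otimes g)(s)\,ds .$$
If $\Gamma_t$ is the heat kernel, then $e^{t\Delta}\mathbb P\operatorname{div}$ is convolution with the kernel
$$(K_t)_{ijk}=\delta_{ij}\partial_k\Gamma_t+\int_t^\infty\partial_i\partial_j\partial_k\Gamma_\tau\,d\tau .$$
The bounds $|\nabla^m\Gamma_\tau(x)|\le C(\tau+|x|^2)^{-(3+m)/2}$ for $m=1,3$ give Oseen's classical estimate
$$|K_t(x)|\le C(\sqrt t+|x|)^{-4}. \tag{4}$$
Thus $\|K_t\|_1\le Ct^{-1/2}$, and Young's inequality gives
$$\|N(f,g)(t)\|_q\le C\int_0^t\frac{\|(f\otimes g)(s)\|_q}{\sqrt{t-s}}\,ds\qquad(1\le q\le\infty). \tag{5}$$
The case $q=1$ is included, although $\mathbb P$ itself is unbounded on $L^1$.

**The hypotheses on the datum.** The Koch–Tataru norm is
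$$\|f\|_{X_T}=\sup_{0<t\le T}\sqrt t\,\|f(t)\|_\infty+\sup_{x\in\mathbb R^3,\ 0<r\le\sqrt T}\Big(r^{-3}\int_0^{r^2}\!\!\int_{B(x,r)}|f|^2\,dy\,ds\Big)^{1/2}.$$
We prove the theorem in the following form, which is essentially that of [10, 11].

**Theorem 2.** *Let $u_0\in J$, $2<p<\infty$ and $0\le\sigma<1-2/p$. Assume that*
$$\lim_{t\to0}\|U\|_{X_t}=0 \tag{H1}$$
*and*
$$M:=\sup_{0<t\le1}t^{\sigma/2}\|U(t)\|_p<\infty. \tag{H2}$$
*Then, for some $T>0$, there is exactly one Leray–Hopf solution on $[0,T]$ with datum $u_0$.*

*Theorem 2 implies Theorem 1.* The quantity $\sup_T\|e^{t\Delta}f\|_{X_T}$ is an equivalent norm on $BMO^{-1}$ [9]. A test function $\varphi$ satisfies $\|e^{t\Delta}\varphi\|_{X_T}\le C\sqrt T\|\varphi\|_\infty$. By density, (H1) holds for $u_0\in VMO^{-1}$.

Take $\sigma=3/\alpha-3/p>0$. Then $\dot B^{-\sigma}_{p,p}\subset\dot B^{-\sigma}_{p,\infty}$, and $\sup_{t>0}t^{\sigma/2}\|e^{t\Delta}f\|_p$ is an equivalent norm on the latter space [1, Theorem 2.34]. This gives (H2). Finally, $\sigma<1-2/p$ is equivalent to $(3-\alpha)p<\alpha$. ∎

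From now on,
$$\beta=\frac12-\frac1p-\frac\sigma2\in\Big(0,\frac12\Big).$$

## 3. The key estimate

**Lemma 3.** *Let $u_0\in J$ satisfy (H2), and let $u$ be any Leray–Hopf solution on $[0,T]$, $T\le1$, with datum $u_0$. Then $z=u-U$ satisfies*
$$\|z(t)\|_2^2+2\int_0^t\|\nabla z\|_2^2\,ds\le\frac C\beta\,M\,\|u_0\|_2^{2-2/p}\,t^\beta\qquad(0<t\le T).$$

*Proof.* The heat flow satisfies $Q_t(U,U)=\|u_0\|_2^2$. So (2) says that $Q_t(U+z,U+z)\le Q_t(U,U)$. Expand the square and integrate by parts in space:
$$Q_t(z,z)\le-2Q_t(z,U)=-2\langle z(t),U(t)\rangle+4\int_0^t\langle z,\Delta U\rangle\,ds. \tag{6}$$
The integration by parts is valid because $U(s)\in H^2$ for $s>0$.

By (2), $\|z(s)\|_2\le2\|u_0\|_2$ and $\|(u\otimes u)(s)\|_1\le\|u_0\|_2^2$. Since $z=-N(u,u)$, estimate (5) with $q=1$ gives
$$\|z(s)\|_1\le C\|u_0\|_2^2\,\sqrt s .$$
By Hölder's inequality, with $1/p+1/p'=1$,
$$\|z(s)\|_{p'}\le\|z(s)\|_1^{1-2/p}\|z(s)\|_2^{2/p}\le C\|u_0\|_2^{2-2/p}\,s^{1/2-1/p}. \tag{7}$$
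Since $\Delta U(s)=(\Delta\Gamma_{s/2})*U(s/2)$ and $\|\Delta\Gamma_{s/2}\|_1\le C/s$, hypothesis (H2) gives
$$\|U(s)\|_p+s\|\Delta U(s)\|_p\le CMs^{-\sigma/2}. \tag{8}$$
Inserting (7) and (8) in (6), we obtain
$$Q_t(z,z)\le CM\|u_0\|_2^{2-2/p}\Big(t^\beta+\int_0^ts^{\beta-1}\,ds\Big).\qquad∎$$

## 4. The Koch–Tataru solution

We use the bilinear estimate of [9], proved in the appendix: for all $T>0$,
$$\|N(f,g)\|_{X_T}\le C_0\|f\|_{X_T}\|g\|_{X_T}, \tag{9}$$
with an absolute constant $C_0$.

**Lemma 4.** *Let $u_0\in J$ satisfy (H1). Then there are $T>0$ and a Leray–Hopf solution $v$ on $[0,T]$ with datum $u_0$ such that $\sqrt t\,\|v(t)\|_\infty\to0$ as $t\to0$.*

*Proof.* We have $\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=\pi$. After enlarging $C_0$, estimate (5) with $q=2$ therefore gives
$$\|N(f,f)(t)\|_2\le C_0\|f\|_{X_t}\sup_{0<s\le t}\|f(s)\|_2 . \tag{10}$$
Put $\varepsilon(t)=\|U\|_{X_t}$ and choose $T$ with $8C_0\varepsilon(T)\le1$. Consider the set of $f\in X_T$ such that
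$$\|f\|_{X_t}\le2\varepsilon(t)\quad\text{and}\quad\|f(t)\|_2\le2\|u_0\|_2\qquad\text{for all }0<t\le T .$$
It contains $U$ and is closed in $X_T$ by Fatou's lemma. By (9) and (10), the map $f\mapsto U-N(f,f)$ sends this set into itself, with Lipschitz constant at most $4C_0\varepsilon(T)\le\frac12$.

Let $v$ be its fixed point. Then
$$\sqrt t\,\|v(t)\|_\infty\le2\varepsilon(t),\qquad\|v(t)-U(t)\|_2\le4C_0\varepsilon(t)\|u_0\|_2 .$$
Both bounds tend to $0$ with $t$. In particular, $v(t)\to u_0$ in $L^2$.

Since $\|(v\otimes v)(s)\|_2=O(s^{-1/2})$, the field $v$ is divergence-free and solves the heat equation with force $-\mathbb P\operatorname{div}(v\otimes v)$. For each $\delta>0$ this force lies in $L^2(\delta,T;H^{-1})$, and $v(\delta)\in J$. The energy theory of the linear heat equation gives $v\in C([\delta,T];J)\cap L^2(\delta,T;V)$ and
$$\|v(t)\|_2^2+2\int_\delta^t\|\nabla v\|_2^2\,ds=\|v(\delta)\|_2^2+2\int_\delta^t\langle v\otimes v,\nabla v\rangle\,ds .$$
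The last integrand vanishes because $\operatorname{div}v=0$. Letting $\delta\to0$ gives $Q_t(v,v)=\|u_0\|_2^2$. Hence $v$ is a Leray–Hopf solution. ∎

## 5. Proof of Theorem 2

Take $v$ from Lemma 4, and decrease $T$ so that $T\le1$ and
$$s\|v(s)\|_\infty^2\le\beta\qquad(0<s\le T). \tag{11}$$
Now let $u$ be any Leray–Hopf solution on $[0,T]$ with datum $u_0$, and put $w=u-v$. Lemma 3, applied to both $u$ and $v$, shows that
$$A:=\sup_{0<t\le T}t^{-\beta}\|w(t)\|_2^2<\infty .$$
We show that $A\le A/2$ by the usual weak–strong computation.

The form $b(f,g,h)=\langle f\cdot\nabla g,h\rangle$ is continuous on $V^3$ and antisymmetric in its last two arguments. Hence, for almost every time,
$$b(u,u,v)+b(v,v,u)=b(w,u,v)=b(w,w,v).$$
Let $S_\eta=e^{\eta\Delta}$ with $\eta>0$. By (3), $S_{\eta/2}u$ and $S_{\eta/2}v$ are absolutely continuous with values in $L^2$, and
$$\frac d{ds}\langle u,S_\eta v\rangle=-2\langle\nabla u,\nabla S_\eta v\rangle-b(u,u,S_\eta v)-b(v,v,S_\eta u).$$
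Uniformly in $\eta$, the right side is bounded in absolute value by
$$2\|\nabla u\|_2\|\nabla v\|_2+\|v\|_\infty\|u\|_2\big(\|\nabla u\|_2+\|\nabla v\|_2\big),$$
which is integrable on $[\delta,t]$ for $\delta>0$. Also, $S_\eta f\to f$ in $V$ for each $f\in V$ as $\eta\to0$. Dominated convergence gives
$$\langle u(t),v(t)\rangle+2\int_\delta^t\langle\nabla u,\nabla v\rangle\,ds=\langle u(\delta),v(\delta)\rangle-\int_\delta^tb(w,w,v)\,ds. \tag{12}$$

By (11) and the definition of $A$,
$$2|b(w,w,v)|\le2\|\nabla w\|_2^2+\tfrac12\|v\|_\infty^2\|w\|_2^2\le2\|\nabla w\|_2^2+\tfrac12A\beta s^{\beta-1}. \tag{13}$$
This is integrable on $(0,T)$. We may therefore let $\delta\to0$ in (12), and obtain
$$Q_t(u,v)=\|u_0\|_2^2-\int_0^tb(w,w,v)\,ds .$$
The energy inequalities for $u$ and $v$, followed by (13), now give
$$\begin{aligned}Q_t(w,w)&=Q_t(u,u)+Q_t(v,v)-2Q_t(u,v)\\&\le2\int_0^tb(w,w,v)\,ds\le2\int_0^t\|\nabla w\|_2^2\,ds+\tfrac12At^\beta .\end{aligned}$$
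Thus $\|w(t)\|_2^2\le\frac12At^\beta$ on $(0,T]$, that is, $A\le A/2$. Since $A$ is finite, $A=0$ and $u=v$. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** At the endpoint $\sigma=1-2/p$, hypothesis (H2) follows from (H1) and $u_0\in L^2$, because $\|U\|_p\le\|U\|_2^{2/p}\|U\|_\infty^{1-2/p}$. An endpoint version of Theorem 2 would therefore settle Barker's conjecture that $u_0\in J\cap VMO^{-1}$ suffices; see also [10]. The last integral in the proof of Lemma 3 diverges logarithmically there, and we make no claim about that case.

## Appendix. The Koch–Tataru estimate

Estimate (9) is due to Koch and Tataru [9], and we include a proof only for completeness. The use of the energy identity for the local part follows an idea of Koch and Lamm [8].

Let $\|f\|_{X_T}=\|g\|_{X_T}=1$ and $F=f\otimes g$. Then
$$\|F(s)\|_\infty\le\frac1s,\qquad\int_0^{r^2}\!\!\int_{B(x,r)}|F|\,dy\,ds\le r^3\qquad(s,\ r^2\le T).$$
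Covering $\mathbb R^3$ by the balls $B(x+rk,r)$, $k\in\mathbb Z^3$, and using $\sum_k(1+|k|)^{-4}<\infty$, we get
$$\int_0^{r^2}\!\!\int_{\mathbb R^3}\frac{|F(s,y)|}{(r+|x-y|)^4}\,dy\,ds\le\frac Cr. \tag{14}$$
Use (14) with $r=\sqrt t$ for $s<t/2$, and $|F|\le2/t$ for $s\ge t/2$. This gives
$$\int_0^t\!\!\int_{\mathbb R^3}\frac{|F(s,y)|}{(\sqrt{t-s}+|x-y|)^4}\,dy\,ds\le\frac C{\sqrt t}. \tag{15}$$
By (4), it follows that $\sqrt t\,\|N(f,g)(t)\|_\infty\le C$.

It remains to bound the integral of $|N(f,g)|^2$ over a cylinder $(0,r^2)\times B(x_0,r)$, $r^2\le T$, by $Cr^3$. Write $F=F_1+F_2$ with $F_1=F\mathbf 1_{B(x_0,2r)}$. By (4) and (14), the contribution of $F_2$ is at most $C/r$ pointwise on the cylinder, which suffices.

The contribution of $F_1$ is $\mathbb P\operatorname{div}Z$, where $Z(t)=\int_0^te^{(t-s)\Delta}F_1(s)\,ds$. Since $\Gamma_\tau(x)\le C\sqrt\tau\,(\sqrt\tau+|x|)^{-4}$, estimate (15) gives $|Z|\le C$. The energy identity for $\partial_tZ-\Delta Z=F_1$ then yields
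$$\int_0^{r^2}\|\mathbb P\operatorname{div}Z\|_2^2\,dt\le C\int_0^{r^2}\|\nabla Z\|_2^2\,dt\le C\int_0^{r^2}\!\!\int_{\mathbb R^3}|F_1|\,|Z|\,dy\,dt\le Cr^3 .$$
To justify the energy identity, first replace $F_1$ by $F_1\mathbf 1_{\{s>\delta\}}$, which is bounded and has bounded support. The constants do not depend on $\delta$. By (4) and (15), the corresponding fields $\mathbb P\operatorname{div}Z$ converge pointwise as $\delta\to0$, and Fatou's lemma completes the proof. ∎
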